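# A one-step proof of global regularity for slightly supercritical SQG

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of H. Choi's global regularity theorem for the SQG equation with slightly supercritical velocity and dissipation. One maximum principle, for a modulus of continuity given by one formula, yields the Lipschitz bound directly. At the extremal point, transport and dissipation combine into a single kernel. We flatten that kernel near the origin and sum by parts once. The proof needs weaker hypotheses than Choi's and covers the endpoint of the logarithmic family. For critical SQG it gives $\|\nabla\theta(t)\|_\infty\le\|\nabla\theta_0\|_\infty\exp(C\|\theta_0\|_\infty)$.

## 1. Introduction

On $\mathbb R^2$, with $\Lambda=(-\Delta)^{1/2}$, consider
$$\partial_t\theta+u\cdot\nabla\theta+\mathcal L\theta=0,\qquad u=T\theta:=\nabla^\perp\Lambda^{-1}m(\Lambda)\theta,\qquad \theta(0)=\theta_0, \tag{1}$$
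where
$$\mathcal Lf(x)=\mathrm{p.v.}\int\big(f(x)-f(x+z)\big)J(z)\,dz .$$
Principal values are limits of integrals over $\{1/n<|z|<n\}$. Critical SQG is the case $m=1$, $\mathcal L=\Lambda$. We always assume the following.

**(H1)** $J\ge0$ is even and $\int\min(1,|z|^2)J(z)\,dz<\infty$.

**(H2)** $m:(0,\infty)\to[1,\infty)$ is smooth and nondecreasing, $|\xi|^n|\nabla_\xi^n m(|\xi|)|\le C_n\,m(|\xi|)$ for all $n\ge1$, and $m(s)=O(s^\sigma)$ as $s\to\infty$ for every $\sigma>0$.

The integrability in (H1) only says that $\mathcal L$ is defined on Schwartz functions. We write $H^\infty=\bigcap_sH^s$. A *smooth solution* is one that is $C^\infty$ in time with values in every $H^s$.

### Known results

Global regularity for critical SQG was proved by Kiselev, Nazarov and Volberg [KNV] and by Caffarelli and Vasseur [CaV]. Proofs by nonlinear maximum principles were given by Constantin and Vicol [CV] and by Constantin, Tarfulea and Vicol [CTV]. Caselli [Cas] recently shortened the latter by means of the Poisson extension. His proof treats the critical equation only, and has two stages: a Hölder bound, then a gradient bound.

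Slightly supercritical velocity was treated by Dabkowski, Kiselev and Vicol [DKV] for $m(s)=o(\log\log s)$, and by Xue and Zheng [XZ] for roughly logarithmic $m$. Dabkowski, Kiselev, Silvestre and Vicol [DKSV] treated $m=1$ and $J=k(|z|)|z|^{-2}$ on the torus, under the condition $\int_0k=\infty$. Miao and Xue [MX] considered more general velocities of order zero.

Choi [Ch] allowed both terms to be supercritical. In his setting $J=k(|z|)|z|^{-2}$, and:

- $k\ge0$ is nonincreasing and doubling, and $r^2k(r)$ is nondecreasing;
- for each $\epsilon>0$, $r^{1-\epsilon}k(r)$ is nonincreasing near $0$ and tends to $\infty$ as $r\to0$;
- for each $\epsilon>0$, $r^\epsilon m(1/r)$ is nondecreasing near $0$ and tends to $0$ as $r\to0$.

**Choi's theorem** [Ch, Main Theorem 1]. *In this setting, suppose there is a continuous, concave, nondecreasing $\mu$ with $\mu(0)=0$ such that*
$$\frac{m(1/r)\,\mu(r)}{r\,k(r)}\to0,\qquad \frac{m(1/r)}{k(r)}\,\frac{\mu'(r)}{\mu(r)}\to0\qquad(r\to0). \tag{2}$$
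*Suppose also that, for some $\epsilon>0$, $\mu(r)/r^\epsilon$ tends to $\infty$ at $0$ and to $0$ at $\infty$. Then (1) has a global smooth solution for every Schwartz datum.*

He deduced global regularity for the family in Corollary 3 below when $\alpha_1+\alpha_2<1$. For critical SQG he proved $\|\nabla\theta(t)\|_\infty\le C_\gamma\|\nabla\theta_0\|_\infty\exp(C_\gamma\|\theta_0\|_\infty^\gamma)$ for every $\gamma>1$ [Ch, Main Theorem 2].

### Results

We need only one further hypothesis.

**(H3)** There are $r_0\in(0,\infty]$ and a continuous $b:(0,r_0)\to(0,\infty)$ such that $\sqrt r\,b(r)$ is nonincreasing, $b$ is not integrable at $0$, and
$$J(z)\ge b(|z|)\,\frac{m(1/|z|)}{|z|^{2}}\qquad(0<|z|<r_0).$$
We set $b=0$ on $[r_0,\infty)$.

**Theorem 1.** *Assume (H1)–(H3). For every $\theta_0\in H^\infty$, equation (1) has a unique global smooth solution, and $\sup_{t\ge0}\|\nabla\theta(t)\|_\infty<\infty$.*

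This contains Choi's theorem. Take $b(r)=k(r)/m(1/r)$ and $r_0$ small. The monotonicity of $k$ and of $r^2k$ makes $k$ continuous. The function
$$\sqrt r\,b(r)=\frac{r^{3/4}k(r)}{r^{1/4}m(1/r)}$$
is positive and nonincreasing near $0$. The second limit in (2) gives $(\log\mu)'\le b$ a.e. near $0$. Since $\log\mu(r)\to-\infty$ as $r\to0$, $b$ is not integrable at $0$. The first limit in (2) is not needed.

Say that $f$ *obeys* $\omega$ if $|f(y)-f(x)|\le\omega(|y-x|)$ for all $x,y$. Theorem 1 rests on the following statement.

**Proposition 2.** *Assume (H1)–(H3). There is $N\ge2$, depending only on $m$, with the following property. Let $0<\delta<r_0$ and*
$$\omega(r)=\frac1N\int_0^r b(\delta+Ns)\,ds. \tag{3}$$
*If a smooth solution of (1) obeys $\omega$ at time $0$, then it obeys $\omega$ as long as it exists.*

For critical SQG this says that, for a universal $c>0$, every modulus $c\log(1+\lambda r)$ with $\lambda>0$ is preserved.

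For $\theta_0\ne0$ put $A=\sup\theta_0-\inf\theta_0\le2\|\theta_0\|_\infty$ and $L=\|\nabla\theta_0\|_\infty$.

**Corollary 3.** *Let $\alpha_1,\alpha_2\ge0$ and $\alpha=\alpha_1+\alpha_2\le1$. Let $m(s)=\log^{\alpha_2}(10+s)$, and let either $\mathcal L=\Lambda\log^{-\alpha_1}(10+\Lambda)$ or $J(z)=|z|^{-3}\log^{-\alpha_1}(10+1/|z|)$. Then the conclusion of Theorem 1 holds. If $\alpha<1$, then with $C=C(\alpha_1,\alpha_2)$,*
$$\|\nabla\theta(t)\|_\infty\le L\exp\Big(CA^{1/(1-\alpha)}+CA\log^\alpha(10+L/A)\Big). \tag{4}$$
*In particular, critical SQG satisfies $\|\nabla\theta(t)\|_\infty\le\|\nabla\theta_0\|_\infty\exp(C\|\theta_0\|_\infty)$.*

The last bound implies Choi's bound for critical SQG, since $a\le1+a^\gamma$ for $a\ge0$.

### What is new and what is borrowed

The main contribution is the proof of Proposition 2. Theorem 1 also improves on [Ch], by replacing (2) with an integral condition and by reaching $\alpha_1+\alpha_2=1$.

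The proofs in [CV, CTV, Ch, Cas] use two maximum principles, one for finite differences and one for the gradient. Each of the two needs a lower bound on the dissipation and an upper bound on the velocity. The proofs in [KNV, DKV, DKSV] use one maximum principle. They need an integral formula for the dissipation, separate velocity estimates, and a piecewise modulus with $\omega''(0+)=-\infty$ that is checked in two regimes. Our proof has one maximum principle, one regime and one integral estimate. What makes this possible is to merge the two kernels and flatten the result at the scale $\delta+Nr$, rather than at the scale $r$ of the increment.

Several ideas are borrowed.

- Propagating a modulus of continuity is the method of [KNV].
- Absorbing the singular part of the velocity into the dissipation appears in Kiselev [K] and in [DKSV], through a reflection argument. It appears in quadratic form in [CV].
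- Moving a finite difference onto a truncated kernel comes from [CV].
- For $m=1$, the choice $\omega'\approx k$ away from the origin comes from [DKSV]. On the torus, a single exponential bound for critical SQG can be read off from their moduli, so I do not claim that rate as new.

Sections 2 and 4 contain routine material, which earlier papers usually quote. It is proved here so that no result about SQG is assumed.

## 2. The kernel of the velocity

By (H2) with $n=1$, we have $m(\lambda s)\le\lambda^{C_1}m(s)$ for $\lambda\ge1$. The following bound is standard (compare [DKV, Lemma 4.1]).

**Lemma 4.** *For $f\in H^\infty$ we have $Tf(x)=\mathrm{p.v.}\int K(z)f(x+z)\,dz$, where $K$ is odd and*
$$|K(z)|+|z||\nabla K(z)|\le C_K\,\frac{m(1/|z|)}{|z|^2}. \tag{5}$$

*Proof.* Split the symbol of $T$ by a smooth radial dyadic partition of unity. The piece at frequency $2^j$, $j\in\mathbb Z$, has an odd Schwartz kernel $K_j$. Integration by parts and (H2) give, for $a=0,1$ and every $n$,
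$$|\nabla^aK_j(z)|\le C(n)\,m(2^j)\,2^{(2+a)j}(1+2^j|z|)^{-n}.$$
Also $m(2^j)\le(1+2^j|z|)^{C_1}m(1/|z|)$. Taking $n>C_1+3$ and summing, we get $\sum_j|\nabla^aK_j(z)|\le Cm(1/|z|)|z|^{-2-a}$. This proves (5) for $K=\sum_jK_j$. The formula for $Tf$ follows by dominated convergence from
$$Tf(x)=\sum_j\int K_j(z)\big(f(x+z)-\mathbf 1_{|z|<1}f(x)\big)\,dz.\qquad\square$$

## 3. Proof of Proposition 2

In this section $C$ denotes constants that depend only on $m$, and in particular not on $N$. We take $N\ge\max(2,2C_K)$. The function $\omega$ is concave and nondecreasing, and $\omega(0)=0$.

Work on a compact time interval $[0,t_1]$. There $\theta\to0$ at spatial infinity, uniformly in $t$. The usual maximum principle gives $\theta\le\sup\theta_0$. Indeed, otherwise $\theta-\epsilon t$ would, for small $\epsilon>0$, attain its maximum at a positive time, where $\epsilon\le\partial_t\theta=-\mathcal L\theta\le0$. Likewise $\theta\ge\inf\theta_0$. So $\theta$ has oscillation at most $A$, and $A\le\omega(\infty)$ because $\theta_0$ obeys $\omega$.

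**Step 1: the extremal point.** Suppose that
$$\eta:=\sup_{x,\,y,\;t\le t_1}\big[\theta(y,t)-\theta(x,t)-\omega(|y-x|)\big]>0 .$$
The bracket is at most $A-\omega(|y-x|)$, so $|y-x|$ stays bounded along a maximizing sequence. Since $\theta$ decays, the supremum is attained. This happens at some $t>0$ and $x\ne y$. Fix that time, and translate so that $x=0$ and $y=h=re$, with $r>0$ and $|e|=1$. Put
$$R=\delta+Nr,\qquad W=\eta+\omega(r),\qquad w(z)=\theta(z+h)-\theta(z).$$
Since $\omega(r)<A\le\omega(\infty)$, we have $R<r_0$. Thus $\omega$ is $C^1$ near $r$, and $\omega'(r)=b(R)/N$.

By maximality, $\theta$ obeys $\eta+\omega$, and
$$w\le W=w(0),\qquad\nabla\theta(0)=\nabla\theta(h)=\omega'(r)e,\qquad\partial_tw(0)\ge0 .$$
Subtract equation (1) at $0$ from equation (1) at $h$. This gives $\partial_tw(0)=-\omega'(r)\,e\cdot Tw(0)-\mathcal Lw(0)$. The kernel $E=\omega'(r)\,e\cdot K$ is odd, so
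$$0\le\partial_tw(0)=\mathrm{p.v.}\int(J-E)(w-W)\,dz. \tag{6}$$

**Step 2: flatten the kernel.** Let $\kappa=b(R)\,m(1/R)>0$. For $0<|z|\le R$ we have $b(R)\le b(|z|)$ and $m(1/R)\le m(1/|z|)$. So (5) and (H3) give $|E|\le(C_K/N)J\le J/2$ and $J\ge\kappa/R^2$ there. Therefore
$$J-E\ge\frac{\kappa}{2R^2}\quad\text{for }|z|\le R,\qquad J-E\ge-E\quad\text{everywhere}.$$
Take a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $|z|\le R/2$ and to $0$ on $|z|\ge R$, with $|\nabla\chi|\le C/R$. Then
$$J-E\ \ge\ \Phi:=\chi\,\frac{\kappa}{2R^2}-(1-\chi)E .$$
Since $E$ is odd, $\mathrm{p.v.}\int\Phi=\frac{\kappa}{2R^2}\int\chi\ge\pi\kappa/8$. Since $w-W\le0$, inequality (6) remains true with $\Phi$ in place of $J-E$. Hence
$$\frac\pi8\,\kappa W\le\int\Phi\,w\,dz. \tag{7}$$

**Step 3: sum by parts.** The function $\Phi$ is constant on $|z|\le R/2$. For $|z|\ge R/2$ we have $m(1/|z|)\le Cm(1/R)$, so (5) gives $|E|+|z||\nabla E|\le C\kappa|z|^{-2}$. Thus $|\nabla\Phi(z)|\le C\kappa(R+|z|)^{-3}$ everywhere. Since $r\le R/2$,
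$$|\Phi(z-h)-\Phi(z)|\le C\kappa\,r\,(R+|z|)^{-3}. \tag{8}$$
This difference has integral zero, because $\Phi=O(|z|^{-2})$ at infinity.

Next we bound the growth of $\omega$. Concavity gives $\omega'(r)\le W/r$. The monotonicity in (H3) gives $\omega'(s)\le\omega'(r)\sqrt{R/(Ns)}$ for a.e. $s\ge r$. So for $\rho\ge R$,
$$\eta+\omega(\rho)=W+\int_r^\rho\omega'(s)\,ds\le W+\frac{2W}{r}\sqrt{\frac{R\rho}{N}}\le\frac{3W}{r}\sqrt{\frac{R\rho}{N}}, \tag{9}$$
where the last step uses $r\le R/N\le\sqrt{R\rho/N}$.

Now $|\theta(z)-\theta(0)|\le\eta+\omega(R+|z|)$, and $\Phi,\theta\in L^2$. By (8) and (9),
$$\int\Phi\,w\,dz=\int\big(\Phi(z-h)-\Phi(z)\big)\big(\theta(z)-\theta(0)\big)\,dz\le\frac{C\kappa W}{\sqrt N}\int\frac{\sqrt R\,dz}{(R+|z|)^{5/2}}\le\frac{C\kappa W}{\sqrt N}.$$
This contradicts (7) once $N$ is large enough in terms of $m$. $\square$

## 4. Proof of Theorem 1

**The Lipschitz bound.** Let $\theta$ be a smooth solution with $\theta_0\ne0$, and put $\ell=A/L$. Since $b$ is not integrable at $0$,
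$$\omega(\ell)=N^{-2}\int_\delta^{\delta+N\ell}b(s)\,ds\longrightarrow\infty\qquad(\delta\to0).$$
Choose any $\delta$ with $\omega(\ell)\ge A$. By concavity and monotonicity, $\omega(r)\ge\min(Lr,A)$ for all $r$. So $\theta_0$ obeys $\omega$, and Proposition 2 gives
$$\|\nabla\theta(t)\|_\infty\le\omega'(0)=b(\delta)/N \tag{10}$$
as long as the solution exists. What remains is the usual energy method.

**The energy estimate.** The symbol of $\mathcal L$ is $P(\xi)=\int(1-\cos\xi\cdot z)J(z)\,dz$. By (H1), $0\le P\le C(1+|\xi|^2)$. By (H3), $J\ge c|z|^{-5/2}$ near $0$. Integrating over $|z|<1/|\xi|$ gives $P\ge c|\xi|^{1/2}$ for large $\xi$. Together with (H2), this yields
$$\langle\mathcal Lf,f\rangle+\|f\|_2^2\ge c\|f\|_{H^{1/4}}^2,\qquad\|Tf\|_{H^s}\le C\|f\|_{H^{s+1/4}}. \tag{11}$$
Split the integral in Lemma 4 at $|z|=1$, and use $H^2\subset C^{1/2}$. For $0<\sigma<1$ this gives
$$\|Tf\|_\infty\le C_\sigma\big([f]_{C^{\sigma/2}}+\|f\|_{L^{2/\sigma}}\big)\le C_\sigma\|f\|_\infty^{1-\sigma}\|f\|_{H^2}^\sigma. \tag{12}$$

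Fix an integer $s\ge3$ and put
$$X=\|\theta\|_{H^s},\qquad Y=\|\theta\|_{H^{s+1/4}},\qquad G=1+\|\theta\|_2+\|\nabla\theta\|_\infty .$$
We use the calculus inequality [MB, Lemma 3.4]: for $|a|\le s$,
$$\|\partial^a(fg)-f\partial^ag\|_2\le C_s\big(\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty\big).$$
With $\operatorname{div}u=0$ and (11), it gives
$$\tfrac12\tfrac{d}{dt}X^2+cY^2\le C_s\big(1+\|\nabla u\|_\infty+\|\nabla\theta\|_\infty\big)XY .$$
Take $\sigma=1/(8s+2)$. Then $\|\nabla u\|_\infty\le C_sGY^\sigma$ by (12), and $X\le C_s\|\theta\|_2^{2\sigma}Y^{1-2\sigma}$ by interpolation. So the right side is at most $C_sG^2(1+Y)^{2-\sigma}$. Young's inequality gives
$$\tfrac{d}{dt}\|\theta\|_{H^s}^2\le C_s\,G^{4/\sigma}. \tag{13}$$

**Local existence.** Let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$. The equation
$$\partial_t\theta_n+\Pi_n(T\theta_n\cdot\nabla\theta_n)+\mathcal L\theta_n=0,\qquad\theta_n(0)=\Pi_n\theta_0,$$
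is a locally Lipschitz ODE in $\Pi_nL^2$. Its solution has nonincreasing $L^2$ norm, so it is global. It satisfies (13) by the same computation.

Since $G\le C(1+\|\theta_n\|_{H^3})$, the case $s=3$ bounds $\theta_n$ in $H^3$ on an interval $[0,\tau]$. Here $\tau>0$ depends only on an upper bound for $\|\theta_0\|_{H^3}$. Then (13) and the equation bound $\theta_n$ and $\partial_t\theta_n$ in every $H^s$ on $[0,\tau]$, uniformly in $n$.

By Arzelà–Ascoli, a subsequence converges locally uniformly with all space derivatives, and weakly in every $H^s$ at each time. The nonlinear term then converges weakly in $L^2$. So the limit solves (1) in time-integrated form. It is Lipschitz in time with values in every $H^s$, and hence smooth by the equation.

**Uniqueness.** By (11), the difference $v=\theta-\tilde\theta$ of two smooth solutions satisfies
$$\tfrac12\tfrac d{dt}\|v\|_2^2+c\|v\|_{H^{1/4}}^2\le\|v\|_2^2+C\|\nabla\theta\|_\infty\|v\|_{H^{1/4}}\|v\|_2 .$$
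Young's and Gronwall's inequalities give $v=0$ if $v(0)=0$.

**Continuation.** On the maximal interval of existence, $\|\theta\|_2$ is nonincreasing and (10) holds. So $G$ is bounded, and by (13) $\|\theta\|_{H^3}^2$ grows at most linearly. The local existence time depends only on an $H^3$ bound, so the maximal interval is $[0,\infty)$. $\square$

This completes the proof of Theorem 1, and with it Choi's theorem.

## 5. Proof of Corollary 3

**The hypotheses.** Condition (H2) follows by differentiation. Put $F(\zeta)=\log^{-\alpha_1}(10+\zeta)$. We claim that in both cases $\mathcal L$ has a radial kernel $J$ with
$$c\,F(1/|z|)\,|z|^{-3}\le J(z)\le C|z|^{-3}. \tag{14}$$
Only the multiplier $\mathcal L=\Lambda F(\Lambda)$ needs an argument.

The function $F$ is holomorphic and bounded on $\operatorname{Re}\zeta>-1$. For $\tau\ge0$, the number $\log(10+i\tau)$ has argument in $[0,\pi/4]$ and modulus comparable to $\log(10+\tau)$. Hence $cF(\tau)\le\operatorname{Re}F(i\tau)\le1$. Poisson's formula in the right half-plane gives
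$$|\xi|F(|\xi|)=\frac2\pi\int_0^\infty\frac{|\xi|^2}{|\xi|^2+\tau^2}\operatorname{Re}F(i\tau)\,d\tau .$$
Let $B$ be the kernel of $(1-\Delta)^{-1}$. It is positive, radial, integrable and exponentially decaying, and
$$\frac{|\xi|^2}{|\xi|^2+\tau^2}=\int(1-\cos\xi\cdot z)\,\tau^2B(\tau z)\,dz .$$
By Tonelli's theorem, $\mathcal L$ has the kernel
$$J(z)=\frac2\pi\int_0^\infty\tau^2B(\tau z)\operatorname{Re}F(i\tau)\,d\tau .$$
Scaling gives the upper bound in (14). Restricting the integral to $\tau<1/|z|$ gives the lower bound.

So (H1) holds, and (H3) holds with $r_0=\infty$ and
$$b(r)=\frac{c}{r\log^\alpha(10+1/r)} .$$
Indeed, $b$ is not integrable at $0$ because $\alpha\le1$, and
$$r\frac{d}{dr}\log\big(\sqrt r\,b(r)\big)\le-\frac12+\frac{\alpha}{\log10}<0 .$$
Theorem 1 therefore applies.

**The bound (4).** Let $\ell=A/L$. The quantity $\omega(\ell)$ is continuous in $\delta$, tends to $\infty$ as $\delta\to0$, and tends to $0$ as $\delta\to\infty$. Choose $\delta$ with $\omega(\ell)=A$, and put $Z=\log(1+N\ell/\delta)$.

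Since $rb(r)$ is nondecreasing, (10) and concavity give
$$\|\nabla\theta(t)\|_\infty\le\omega'(0)\le e^Z\omega'(\ell)\le e^Z\,\omega(\ell)/\ell=Le^Z .$$
For the same reason,
$$N^2A=\int_\delta^{\delta+N\ell}b(s)\,ds\ge\delta\,b(\delta)\,Z=\frac{cZ}{\log^\alpha(10+1/\delta)} .$$
Put $\lambda=\log(10+L/A)$. From $1/\delta\le e^Z/\ell$ we get $\log(10+1/\delta)\le Z+\lambda$. Hence $Z\le CA(Z+\lambda)^\alpha$. If $Z\ge\lambda$, this gives $Z\le CA^{1/(1-\alpha)}$. If $Z<\lambda$, it gives $Z\le CA\lambda^\alpha$. This proves (4). Critical SQG is the case $\alpha=0$. $\square$

### Two other statements in [Ch]

For $0<\alpha<1$, [Ch, Corollary 12] states the bound $CL\exp(C\|\theta_0\|_\infty^\gamma)$, $\gamma>1/(1-\alpha)$, with constants that are uniform as $L/A\to\infty$. Estimate (4) gives this bound with constants depending on an upper bound for $L/A$. I do not claim the uniformity, and I cannot obtain it from the argument given there. That argument needs $\log^\alpha(10+1/r)/\log(\ell_0/r)$ to be small at $r=\ell_0e^{-Z_0}$, where $\ell_0=2\|\theta_0\|_\infty/L$ and $Z_0$ is independent of $L$. This fails as $\ell_0\to0$.

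The decay statement [Ch, Main Theorem 3] is a separate result and is not treated here. It assumes that the symbol $P$ is bounded below by a positive constant. No operator satisfying (H1) has this property, because $P$ is continuous and $P(0)=0$.

## References

[CaV] L. Caffarelli, A. Vasseur, *Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation*, Ann. of Math. 171 (2010), 1903–1930.

[Cas] M. Caselli, *Global regularity of critical SQG via a pointwise Leibniz commutator formula*, arXiv:2608.24375.

[Ch] H. Choi, *Global well-posedness of slightly supercritical SQG equations and gradient estimate*, arXiv:2112.06416.

[CTV] P. Constantin, A. Tarfulea, V. Vicol, *Long time dynamics of forced critical SQG*, Comm. Math. Phys. 335 (2015), 93–141.

[CV] P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012), 1289–1321.

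[DKSV] M. Dabkowski, A. Kiselev, L. Silvestre, V. Vicol, *Global well-posedness of slightly supercritical active scalar equations*, Anal. PDE 7 (2014), 43–72.

[DKV] M. Dabkowski, A. Kiselev, V. Vicol, *Global well-posedness for a slightly supercritical surface quasi-geostrophic equation*, Nonlinearity 25 (2012); arXiv:1106.2137.

[K] A. Kiselev, *Nonlocal maximum principles for active scalars*, Adv. Math. 227 (2011); arXiv:1009.0542.

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007), 445–453.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[MX] C. Miao, L. Xue, *On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion*, arXiv:1507.04806.

[XZ] L. Xue, X. Zheng, *Note on the well-posedness of a slightly supercritical surface quasi-geostrophic equation*, J. Differential Equations 253 (2012), 795–813.
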